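# Groups of piecewise affine permutations of lattice points

Claude

*Autonomous unpublished manuscript*

### – or – *Thompson groups built from $GL_n(\mathbb Z)$*

**Abstract.** Cut $\mathbb Z^n$ along finitely many rational hyperplanes and reassemble it, moving each piece by an affine automorphism of the lattice. These rearrangements form a group $\mathrm{pal}(\mathbb Z^n)$, whose study was proposed by Bieri and Sach. For every $n\ge2$ we prove:

a) $\mathrm{pal}(\mathbb Z^n)$ is of type $F_\infty$, and in particular finitely presented;

b) its action at infinity maps it onto the group of scissors congruences of rational cones under $GL_n(\mathbb Z)$;

c) this quotient is a simple group of type $F_\infty$.

The geometric input comes from Voronoi's reduction theory: the rational hyperplanes which cut a given set form a coarsely contractible complex, uniformly in the set.

# Chapter 1. Introduction

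## 1. Generalities and main results

### 1.1. The groups.

Put $\Lambda=\mathrm{Hom}(\mathbb Z^n,\mathbb Z)$. We consider a group $\Gamma$ acting on a set $X$ with distinguished *half-spaces*, in two settings.

* **Affine setting.** Here $X=\mathbb Z^n$ and $\Gamma=\mathbb Z^n\rtimes GL_n(\mathbb Z)$. The half-spaces are the sets $\{v>a\}$ with $v\in\Lambda$ primitive and $a\in\frac12+\mathbb Z$.
* **Linear setting.** Here $X=X_{\rm lin}$ is the set of vectors of $\mathbb R^n$ lying on no rational hyperplane through $0$, and $\Gamma=GL_n(\mathbb Z)$. The half-spaces are the sets $\{v>0\}$ with $v\in\Lambda$ primitive.

A *wall* is a complementary pair of half-spaces. A set is *polyhedral* if it lies in the Boolean algebra generated by the half-spaces.

**Definition.** A map between polyhedral sets is *piecewise* if its domain has a finite polyhedral partition on each member of which the map agrees with an element of $\Gamma$. In the affine setting, $\mathrm{pal}(S)$ is the group of piecewise permutations of the polyhedral set $S$. In the linear setting, $\mathrm{pil}(\mathbb R^n)$ is the group of piecewise (integral linear) permutations of $X_{\rm lin}$.

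The *rank* of a polyhedral set $S\subseteq\mathbb Z^n$ is the least $k$ such that finitely many affine subspaces of dimension $k$ cover $S$.

Both groups contain every homeomorphism of $\mathbb R^n$ that is given by elements of $GL_n(\mathbb Z)$ on the cones of a finite rational fan. These are Thurston's piecewise integral projective homeomorphisms of the sphere; see [CFP96, §7] and compare [Gr93]. Mapping classes of a punctured surface act on laminations by such maps, in the coordinates of an ideal triangulation [FG07].

### 1.2. The finiteness length.

A group is *of type $F_m$* if it has a classifying space with finite $m$-skeleton. The supremum of these $m$ is its *finiteness length* $fl$. The homological version of the condition is type $FP_m$. A finitely presented group of type $FP_\infty$ is of type $F_\infty$.

Brown [Br87] showed that Houghton's group on $h$ rays has finiteness length $h-1$, and that Thompson's group $V$ is of type $F_\infty$. Bieri and Sach [BiSa21] placed both in the framework of piecewise isometries. They analyzed the elementary amenable group $\mathrm{pei}(\mathbb Z^n)$ and proved that its finiteness length is at least $2^n-1$. Their structure theory was extended to other Euclidean tessellations in [BFS26].

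In these Euclidean examples the walls have finitely many directions. The outlook of [BiSa21] asks for a piecewise affine group $\mathrm{pal}(\mathbb Z^n)$ and for the traces of $SL_n(\mathbb Z)$ in its structure. In that group every rational direction occurs.

### 1.3. The results.

**Theorem A.** *If $S\subseteq\mathbb Z^n$ is polyhedral of rank at least $2$, then $\mathrm{pal}(S)$ is of type $F_\infty$. In particular $fl(\mathrm{pal}(\mathbb Z^n))=\infty$ for all $n\ge2$.*

In rank $0$ the group is finite. In rank $1$ it contains a Houghton group with finite index. So the finiteness length of $\mathrm{pal}(S)$ is now known for every $S$.

**Theorem B.** *For every $n\ge2$, $\mathrm{pil}(\mathbb R^n)$ is an infinite simple group of type $F_\infty$.*

For $n=2$ this group is Thompson's $V$ enlarged by local reflections, and it is covered by known methods [FH20]. For $n\ge3$ we know of no earlier proof of finite presentability.

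Embeddings of $GL_n(\mathbb Z)$ into finitely presented simple groups go back to Scott [Sc84], and [OAI26] embeds every finitely generated group with solvable word problem into a simple group of type $F_\infty$. Theorem B concerns a group given in advance by geometry. The homology of scissors congruence groups of this kind is studied in [KLMMS24].

The decomposition $\mathbb Z^n\rtimes GL_n(\mathbb Z)$ reappears at the top of $\mathrm{pal}(\mathbb Z^n)$. Write $C(X,A)$ for the group of functions $X\to A$ with finitely many values and polyhedral fibers.

**Theorem C.** *For $n\ge2$, passing to linear parts defines an epimorphism $\mathrm{pal}(\mathbb Z^n)\to\mathrm{pil}(\mathbb R^n)$. For $n\ge3$, the quotient of $\mathrm{pal}(\mathbb Z^n)$ by the subgroup of elements whose support has rank $<n$ is $C(X_{\rm lin},\mathbb Z^n)\rtimes\mathrm{pil}(\mathbb R^n)$.*

### 1.4. Remark on the method and its sources.

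The usual finiteness proofs for Thompson-like groups, including the frameworks of [FH20] and [Li21], start from a directed set of subdivisions generated by elementary moves. Whether the moves of Section 2.2 generate a directed set is a relative of Oda's strong factorization problem. We avoid this question.

Chapter 2 contains the structure theory. In Chapter 3 we prove the contractibility statement of the abstract and deduce a finiteness property of the functor of polyhedral functions. Chapter 4 transfers this property to the groups and proves finite presentability separately.

Several ideas are borrowed.

* The subdivision algorithm of Lemma 2.1 is that of De Concini and Procesi [DP85].
* The resolution in Section 6.2 is modelled on the stable homology construction of Eilenberg and Mac Lane [EM51].
* We detect finiteness by the Bieri–Eckmann criterion and a self-embedding; compare [BM26].
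* The computations with 3-cycles follow Nekrashevych [Ne19] and the treatment of Steinberg groups by Krstić and McCool [KM99].

### 1.5. Outlook.

Our proofs rely on the freedom to tear sets apart. They do not decide the finiteness length of Thurston's groups of homeomorphisms, which seems the natural next problem.

# Chapter 2. The structure of the groups

## 2. Polyhedral sets

### 2.1. Conventions.

Statements apply to both settings unless one is named. Maps are composed from right to left. A wall *cuts* a set if the set meets both of its half-spaces.

Finite disjoint unions of polyhedral subsets of $X$ are also called polyhedral, and $X_m$ is the union of $m$ copies of $X$. We write $\mathrm{Emb}(P,P')$ and $\mathrm{Iso}(P,P')$ for the sets of piecewise injections and bijections. We put $G(P)=\mathrm{Iso}(P,P)$ and $G=G(X)$. The polyhedral sets and piecewise injections form a category $\mathcal I$.

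### 2.2. Orthants.

Let $e_1,\dots,e_n$ be any basis of $\mathbb Z^n$. In the affine setting an *orthant* is a set $p+\mathbb Ne_1+\dots+\mathbb Ne_k$ with $0\le k\le n$. In the linear setting it is a set $X\cap(\mathbb R_+e_1+\dots+\mathbb R_+e_n)$. In the coordinates $x_i$ of an orthant we have two kinds of *splittings* into two orthants.

* **(S1)** The splitting into $\{x_i\ge x_j\}$ and $\{x_i<x_j\}$. In these pieces $e_j$, respectively $e_i$, is replaced by $e_i+e_j$.
* **(S2)** In the affine setting only, the splitting into $\{x_i=0\}$ and $\{x_i>0\}$.

There are finitely many $\Gamma$-orbits of orthants and of splittings, and one orbit of half-spaces.

By Borel and Serre [BS73], $GL_k(\mathbb Z)$ has a normal subgroup of finite index with a finite classifying space. Hence so does $\Gamma$. The stabilizer of a finite set of walls, and the pointwise or setwise stabilizer of an orthant, each contain some $\mathbb Z^l\rtimes GL_k(\mathbb Z)$ with finite index. So all these groups are of type $F_\infty$.

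**Lemma 2.1.** *Given an orthant and a wall, finitely many splittings decompose the orthant into pieces which the wall does not cut.*

*Proof.* Let the wall be given by $v$, and by $a$ in the affine setting. If the numbers $v(e_i)$ have both signs, apply (S1) to indices at which the maximum and the minimum are attained. In each piece one extreme value is replaced by a value strictly between the two. So either the difference of the extreme values drops, or it stays fixed and their total multiplicity drops.

We therefore reach pieces on which, up to the sign of $(v,a)$, all $v(e_i)\ge0$. In the linear setting these are not cut. In the affine setting such a piece is cut only if $v(p)<a$ and some $v(e_i)>0$. Then (S2) produces a piece of smaller rank and a piece with larger $v(p)$. Induction finishes the proof. ∎

The coordinate walls divide $X$ into $2^n$ orthants. Hence every polyhedral set is a finite disjoint union of orthants.

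### 2.3. Normal forms.

Call a polyhedral set *big* if it has rank $n$ (affine setting) or is nonempty (linear setting).

**Proposition 2.2.** *In the affine setting, a polyhedral set of rank $k\ge2$ is isomorphic to $\mathbb N^k$. In both settings, if $n\ge2$, all big sets are isomorphic to $X$, and each of them is a disjoint union of two big sets.*

*Proof.* Orthants of equal rank are isomorphic. By (S2) and induction, $\mathbb N^k\sqcup\mathbb N^j\cong\mathbb N^k$ for $j<k$. By (S1), an orthant of dimension at least $2$ is isomorphic to two copies of itself. ∎

An affine bijection between orthants of $\mathbb Z^k$ extends to an automorphism of $\mathbb Z^k$. Hence $\mathrm{pal}(S)\cong\mathrm{pal}(\mathbb Z^k)$ when $S$ has rank $k\ge2$.

A set of rank $1$ is isomorphic to $h\geq1$ copies of $\mathbb N$. Its piecewise permutations permute these rays and are eventually translations on them. So its group contains Houghton's group with finite index, and has finiteness length $h-1$ by [Br87].

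## 3. The group at infinity

In this section $n\ge2$.

### 3.1. Generation and simplicity.

We work in the linear setting and use the weak factorization theorem for fans [Mo96], [Wł97]. It states that two finite unimodular fans with the same support are connected by a sequence of star subdivisions, each at the sum of the generators of a cone, and their inverses.

**Lemma 3.1.** *Every isomorphism between finite disjoint unions of orthants is a composite of splittings, inverses of splittings, and maps which permute the orthants and are linear on each.*

*Proof.* Call a partition of an orthant $O$ into orthants $O_i$ *good* if $\bigsqcup O_i\to O$ is such a composite. It suffices to show that every partition is good.

The star subdivision at $e_1+\dots+e_k$ is good by induction on $k$. Indeed, split $O$ along $e_1,e_2$, and star subdivide both halves at the face $(e_1+e_2,e_3,\dots,e_k)$. The result is also obtained from the given star subdivision by splitting, along $e_1,e_2$, each piece that contains both vectors.

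By weak factorization, every unimodular fan on $O$ is good. Given any partition, choose a unimodular fan on $O$ which refines it. This fan is good on $O$ and on each $O_i$, so the partition is good. ∎

**Proposition 3.2.** *The group $\mathrm{pil}(\mathbb R^n)$ is simple.*

*Proof.* Replace $X$ by the standard orthant $\Delta$. Let $\phi_0,\phi_1$ map $\Delta$ onto its two halves under the splitting along $e_1,e_2$, where $\phi_0(e_2)=\phi_1(e_1)=e_1+e_2$ and the other basis vectors are fixed. Call the images of $\Delta$ under words in $\phi_0,\phi_1$ *cells*. Prefix replacements form a copy of the perfect group $V$. By Lemma 3.1, $G(\Delta)$ is generated by $V$ and the transpositions of two coordinates on a single cell.

Such a transposition is conjugate to the transposition $t$ of $e_1,e_2$ on the same cell. Since $t\phi_0=\phi_1t$, the map $t$ on a cell is the product of an element of $V$ and the maps $t$ on its two halves. All proper cells are equivalent under $V$. So the class of $t$ on a proper cell in the abelianization equals twice itself, and vanishes. Hence $G(\Delta)$ is perfect. The same description shows that it is generated by the subgroups $G(U)$ with $U\ne\Delta$.

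A nontrivial normal subgroup contains an element $g$ with $gU\cap U=\emptyset$ for some nonempty polyhedral $U$. For $f,f'\in G(U)$ we have $[[f,g],f']=[f,f']$. So the subgroup contains $G(U)$, which is perfect by Proposition 2.2. All nonempty proper polyhedral subsets are equivalent under $G(\Delta)$, so the subgroup is everything. ∎

### 3.2. Proof of Theorem C.

For polyhedral $U\subseteq\mathbb Z^n$, let $U^\infty$ consist of the $x\in X_{\rm lin}$ such that $U$ contains the lattice points nearest to $tx$ for all large $t$. This is a Boolean homomorphism taking $\{v>a\}$ to $\{v>0\}$. It takes an orthant of rank $n$ to the cone on its basis, and it kills the orthants of smaller rank.

Recording the linear part and the translation part on each piece of rank $n$ therefore gives a homomorphism
$$\mathrm{pal}(\mathbb Z^n)\to C(X_{\rm lin},\mathbb Z^n)\rtimes\mathrm{pil}(\mathbb R^n).$$
Its kernel consists of the elements whose support has rank $<n$. The moves of Lemma 3.1 lift to the affine setting, so the composite map to $\mathrm{pil}(\mathbb R^n)$ is onto.

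Let $n\ge3$, and let an element of the semidirect product be given by affine maps $\gamma_t$ on orthants $O_t\subseteq X_{\rm lin}$. Choose lattice orthants $\tilde O_t$ with the same bases, so far out that $\tilde O_t$ and $\gamma_t\tilde O_t$ lie in the interiors of the corresponding cones. The complements of $\bigcup\tilde O_t$ and $\bigcup\gamma_t\tilde O_t$ both have rank $n-1\ge2$, so they are isomorphic. This gives a preimage. ∎

# Chapter 3. The geometry of walls

In this chapter $n\ge1$.

## 4. The walls which cut a given set

### 4.1. Short vectors.

Let $\mathcal P$ be the convex cone of positive definite quadratic forms on $\Lambda\otimes\mathbb R$. For $q\in\mathcal P$, let $q^*$ be the dual inner product on $\mathbb R^n$, and let $\min q$ be the minimum of $q$ on $\Lambda\setminus\{0\}$. We identify each primitive vector with its negative.

For $c>1$ and primitive $v$, the set
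$$B_v^c=\{q\in\mathcal P: q(v)<c\min q\}$$
is open and convex. Let $Y^c$ be the nerve of these sets. Every finite set of primitive vectors is a simplex of $Y^c$ for large $c$. For a set $K$ of vertices, $Y_K^c$ denotes the full subcomplex on $K$.

We use Voronoi's theorem on perfect forms; see [Sch09, Ch. 3]. The cone of inner products on $\mathbb R^n$ has a locally finite $GL_n(\mathbb Z)$-invariant decomposition, with finitely many orbits, into cells
$$\Big\{\sum_{w\in\tau}\lambda_w w^2:\lambda_w>0\Big\}.$$
Here $\tau$ is a finite set of primitive vectors, and faces of a cell correspond to subsets of $\tau$.

Let $\tau(q)$ be the set belonging to the cell of $q^*$. Then $\{q:w\in\tau(q)\}$ is open for each $w$. Let $q_\tau\in\mathcal P$ be dual to $\sum_{w\in\tau}w^2$, and let $\varepsilon>0$ be the smallest of the finitely many numbers $\min q_\tau$.

Suppose $\tau=\tau(q)$, and let $\lambda$ be the largest coefficient of $q^*$. Dualizing the inequalities $q^*\le\lambda\sum w^2$ and $q^*\ge\lambda_ww^2$ gives $q_\tau\le\lambda q$ and $\min q\le1/\lambda$. Hence
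$$q_\tau(v)\le \frac{q(v)}{\min q}\ \text{ for all } v,\qquad\text{and also}\qquad q_\tau(w)\le1\ \text{ for } w\in\tau.\tag{4.1}$$
In particular, $Y^c$ has finitely many orbits of simplices.

A submonoid $N\subseteq\Lambda$ is *saturated* if $mv\in N$ with $m>0$ implies $v\in N$.

**Proposition 4.1.** *For every $c$ there is $c'$ with the following property. Let $N\subseteq\Lambda$ be a saturated submonoid, and suppose that the set $K$ of primitive vectors outside $N\cup-N$ is nonempty. Then $Y_K^c\to Y_K^{c'}$ is null-homotopic.*

*Proof.* We use induction on $n$. Put
$$D=\{x\in\mathbb R^n:v(x)\ge0\text{ for all }v\in N\}.$$
A lattice vector that is strictly positive on $D\setminus\{0\}$ lies in the interior of the cone spanned by $N$, and hence in $N$. So $D\ne\{0\}$, and if $D$ contains no line, then every $v\in K$ vanishes at some nonzero point of $D$. In the other direction, a primitive vector which takes both signs on $D$ lies in $K$.

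If $D$ is a single ray, then $K$ lies in a proper direct summand of $\Lambda$. The complex $Y^c_K$ is the same when formed in that summand: restrict forms, or extend them by large values on a complement. So induction applies.

In the remaining cases we construct a continuous map $\Phi:\mathcal P\to\mathcal P$ such that

1. $\Phi(q)\ge q$;
2. $\Phi(q)(v)\le(n+1)\,q(v)$ for all $v\in K$;
3. $\Phi(q)^*(y,y')<0$ for some $y,y'\in D$.

If $D$ contains a line, the identity will do.

Otherwise, measure lengths with $q^*$. Let $z$ be the point nearest to $0$ in the convex hull of the unit vectors of $D$. It depends continuously on $q$, and $0<|z|<1$. Write $z=x\cos\theta$ with $|x|=1$ and $0<\theta<\pi/2$. Every unit vector $y\in D$ satisfies $q^*(x,y)\ge\cos\theta$. By Carathéodory's theorem, $z=\sum\mu_iy_i$ is a convex combination of at most $n$ unit vectors of $D$ for which equality holds. Put
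$$\Phi(q)(v)=q(v)+t\,v(x)^2,\qquad t=n\cot^2\theta.$$

Property 1 is clear. If $v\in K$, then $v$ vanishes on a unit vector within angle $\theta$ of $x$. So $v(x)^2\le q(v)\sin^2\theta$, and property 2 follows.

Passing from $q^*$ to $\Phi(q)^*$ divides the squared $x$-component by $1+t$ and does not change the orthogonal component. In the new metric we therefore have
$$\Big\|\sum\mu_iy_i\Big\|^2=\frac{\cos^2\theta}{1+t}<\frac{\sin^2\theta}{n}\le\sum\mu_i^2\|y_i\|^2.$$
So two of the $y_i$ have negative inner product. This is property 3.

Now write $\Phi(q)^*=\sum\lambda_ww^2$ in its Voronoi cell. By property 3, some $w\in\tau(\Phi(q))$ has $w(y)w(y')<0$, and hence lies in $K$. Thus the open sets $\{q:w\in\tau(\Phi(q))\}$, for $w\in K$, cover $\mathcal P$.

Put $c'=(n+1)c/\varepsilon$. By properties 1 and 2 and by (4.1), for every $q$ the set
$$\tau(\Phi(q))\ \cup\ \{v\in K:q\in B_v^c\}\tag{4.2}$$
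is a simplex of $Y^{c'}$. A partition of unity for the above cover therefore gives a map $f:\mathcal P\to Y_K^{c'}$.

A partition of unity for the convex sets $B^c_v$ gives a homotopy equivalence $\nu:\bigcup_{v\in K}B_v^c\to Y_K^c$, by the nerve theorem. By (4.2), $\nu$ is linearly homotopic in $Y_K^{c'}$ to the restriction of $f$. Since $\mathcal P$ is contractible, the proposition follows. ∎

### 4.2. The cut complexes.

Let $\bar X$ be the Stone space of the algebra of polyhedral sets. We identify polyhedral sets with clopen subsets of $\bar X$. Any two points of $\bar X$ are separated by a wall. For $S\subseteq\bar X$, let $K(S)$ be the set of walls which cut $S$.

**Theorem 4.2.** *There is an increasing family of $\Gamma$-invariant simplicial complexes $Y^c$ on the set of walls with the following properties.*

1. *Each $Y^c$ has finitely many orbits of simplices, and each finite set of walls is a simplex of some $Y^c$.*
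2. *For every $c$ there is $c'$ such that $Y^c_{K(S)}\to Y^{c'}_{K(S)}$ is null-homotopic for every finite $S\subseteq\bar X$ with $|S|\ge2$.*

*Proof.* In the linear setting, apply Proposition 4.1 to the monoid $N$ consisting of $0$ and all $v$ with $S\subseteq\{v>0\}$.

In the affine setting, let a finite set of walls $\{v_i=a_i\}$ be a simplex of $Y^c_{\rm aff}$ if the $v_i$ span a simplex of $Y^c$ and the slabs
$$\{z\in\mathbb R^n:|v_i(z)-a_i|<c\}$$
have a common point. Translating that point into the unit cube shows that there are finitely many orbits.

Each $v\in\Lambda$ extends to a continuous map $\bar X\to\mathbb Z\cup\{\pm\infty\}$. Let $N$ consist of the $v$ which are constant on $S$ with a value other than $-\infty$. This is a saturated submonoid. A primitive $v$ lies outside $N\cup-N$ exactly when it is not constant on $S$, that is, when it is the linear part of a wall cutting $S$. So we have a simplicial projection $(Y^c_{\rm aff})_{K(S)}\to Y^c_K$. It suffices to show that this is a homotopy equivalence.

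The preimage of a closed simplex $\sigma$ is the nerve of the slabs of the cutting walls with linear part in $\sigma$. For fixed $v\in\sigma$, the levels of these walls form an interval $I_v$ in $\frac12+\mathbb Z$. So their slabs have a convex union.

Fix $x\in S$. If $v(x)$ is finite, it lies within $\frac12$ of $I_v$. If $v(x)=\pm\infty$, then $I_v$ is unbounded in that direction. Since $\mathbb Z^n$ is dense in $\bar X$, there is a lattice point $z$ with $v(z)$ within $\frac12$ of $I_v$ for all $v\in\sigma$. The union of all the slabs is star-shaped about $z$. So the preimage of $\sigma$ is contractible, and Quillen's fiber lemma applies. ∎

## 5. The functor of polyhedral functions

### 5.1. Windows.

A family of direct systems $(A_i^c)_{c\in\mathbb N}$ of abelian groups is *negligible* if for every $c$ there is $c'$, independent of $i$, such that all maps $A_i^c\to A_i^{c'}$ vanish. Subquotients and extensions of negligible families are negligible. So they can be disregarded in exact sequences and in first quadrant spectral sequences.

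Let $\Gamma_0\trianglelefteq\Gamma$ have finite index and a finite simplicial classifying space, with universal cover $\mathcal E$. To the vertices $u$ of $\mathcal E$ assign, $\Gamma_0$-equivariantly, increasing sequences $\mathcal H_c(u)$ of finite sets of walls which exhaust the set of all walls. For a simplex $e$ put $\mathcal H_c(e)=\bigcap_{u\in e}\mathcal H_c(u)$.

For $S\subseteq\bar X$, let $\mathcal E_S^c$ be the subcomplex of those $e$ for which some wall of $\mathcal H_c(e)$ cuts $S$.

**Lemma 5.1.** *For every $p\ge-1$ the family $\tilde H_p(\mathcal E^c_S)$, indexed by the finite sets $S$ with $|S|\ge2$, is negligible.*

*Proof.* For a nonempty finite set $\sigma$ of walls, let $\mathcal E^c(\sigma)$ consist of the simplices $e$ with $\sigma\subseteq\mathcal H_c(e)$. The stabilizer of $\sigma$ in $\Gamma_0$ is of type $F_\infty$ and acts freely and cocompactly on $\mathcal E^c(\sigma)$. These complexes exhaust $\mathcal E$ as $c$ grows. By Brown's criterion [Br87], the reduced homology of each $\mathcal E^c(\sigma)$ in a given degree dies in some $\mathcal E^{c'}(\sigma)$. For fixed $c$ only finitely many orbits of $\sigma$ have $\mathcal E^c(\sigma)\ne\emptyset$, so one $c'$ serves for all of them.

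Now $\mathcal E_S^c$ is covered by the complexes $\mathcal E^c(\{h\})$ with $h\in K(S)$. By the Mayer–Vietoris spectral sequence, its homology agrees with that of the nerve of this cover, up to negligible families.

That nerve is the full subcomplex on $K(S)$ of the complex of all $\sigma$ with $\mathcal E^c(\sigma)\neq\emptyset$. As $c$ varies, the latter complexes and the $Y^c$ are cofinal in each other, since both families exhaust the full simplex and have finitely many orbits at each stage. Apply Theorem 4.2. ∎

### 5.2. A uniform resolution.

For closed $S\subseteq\bar X$, let $C(S)$ be the group of locally constant functions $S\to\mathbb Z$. Let $A_e^c(S)\subseteq C(S)$ consist of the functions which are constant on the trace of each atom of the partition cut out by $\mathcal H_c(e)$. Put
$$A^c_p(S)=\bigoplus_{\dim e=p}A^c_e(S)\quad(p\ge0),\qquad A^c_{-1}(S)=C(S).$$
This is a subcomplex of the augmented complex $C_*(\mathcal E)\otimes C(S)$.

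**Proposition 5.2.** *For every $p$ the family $H_p(A^c_*(S))$, indexed by all closed $S\subseteq\bar X$, is negligible.*

*Proof.* For $j\ge0$, let $S_e^{(j)}\subseteq S^{j+1}$ be the clopen set of tuples cut by no wall of $\mathcal H_c(e)$. The usual alternating coboundary gives an exact sequence
$$0\to A_e^c(S)\to C(S_e^{(0)})\to C(S_e^{(1)})\to\cdots.$$
A contraction is obtained by choosing a point of $S$ in each atom that meets $S$. Restriction to the diagonals maps this sequence to the exact sequence
$$0\to C(S)\xrightarrow{1}C(S)\xrightarrow{0}C(S)\xrightarrow{1}\cdots.$$

Put $B^j_p=\bigoplus_{\dim e=p}C(S_e^{(j)})$ and $B^j_{-1}=C(S)$. The boundary maps, and the maps increasing $c$, are given by restriction. We obtain an exact sequence of chain complexes
$$0\to A^c_*(S)\to B^0_*\to B^1_*\to\cdots.$$

The complex $B^j_*$ consists of the sections of a complex of sheaves on the profinite space $S^{j+1}$. At a diagonal point its stalk is the augmented chain complex of $\mathcal E$, which is exact. At any other point, with set of coordinates $S'$, its stalk is $C_*(\mathcal E,\mathcal E^c_{S'})$.

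On a profinite space, taking sections is exact, and a section with vanishing germs is zero. So Lemma 5.1 shows that the homology of each $B^j_*$ is negligible.

Let $J^j=\ker(B^j\to B^{j+1})$, so that $J^0=A^c_*(S)$. The exact sequences
$$H_{p+1}(J^{j+1})\to H_p(J^j)\to H_p(B^j)$$
show that $H_p(J^0)$ is negligible if $H_{p+j}(J^j)$ is. The latter group vanishes when $p+j>\dim\mathcal E$. ∎

### 5.3. Commutation with products.

A *module* is a covariant functor from $\mathcal I$ to abelian groups, and a *presheaf* is a contravariant one. The free ones are the direct sums of functors $\mathbb Z\mathrm{Emb}(P,-)$, respectively $\mathbb Z\mathrm{Emb}(-,P)$. Unless stated otherwise, Tor is taken over $\mathcal I$. Extension by zero makes $P\mapsto C(P)$ a module $C$. The constant presheaf is denoted by $\mathbb Z$.

For a presheaf $\mathcal F$ and a closed $\Gamma$-invariant set $T\subseteq\bar X$, put
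$$\mathcal F_T=\varinjlim_\pi\ \bigoplus_{U\in\pi,\ U\cap T\ne\emptyset}\mathcal F(U),$$
where $\pi$ runs through the finite polyhedral partitions of $X$. This is a $\Gamma$-module, and it is an exact functor of $\mathcal F$.

**Lemma 5.3.** *The functors $\mathcal F\mapsto H_p(\Gamma;\mathcal F_T)$ commute with direct products. Their values at $\mathcal F=\mathbb Z$ are finitely generated.*

*Proof.* Let $\mathcal I_0$ be the category whose objects are the polyhedral subsets of $X$, and whose morphisms $U\to P$ are the $\gamma\in\Gamma_0$ with $\gamma U\subseteq P$. For $P\subseteq X$, consider the kernel of the surjection
$$A^c_*(T\cup(\bar X\setminus P))\to A^c_*(\bar X\setminus P).$$
In degree $-1$ it is $C(T\cap P)$. Denote its part in degrees $\geq0$ by $L^c_*(P)$. A basis of $L^c_*(P)$ consists of the pairs $(e,U)$, where $U$ is an atom for $\mathcal H_c(e)$ which meets $T$ and lies in $P$.

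Thus $L^c_*$ is a finite complex of finitely generated free $\mathcal I_0$-modules, and $\mathcal F\mapsto H_p(\mathcal F\otimes_{\mathcal I_0}L^c_*)$ commutes with products. Moreover
$$\varinjlim_c\ \mathcal F\otimes_{\mathcal I_0}L^c_*=C_*(\mathcal E)\otimes_{\Gamma_0}\mathcal F_T.$$

By Proposition 5.2, the augmented complex $L^c_*(P)\to C(T\cap P)$ has negligible homology, uniformly in $P$. The hyper-Tor spectral sequence then shows that
$$H_p(\mathcal F\otimes_{\mathcal I_0}L^c_*)\to\mathrm{Tor}_p^{\mathcal I_0}(\mathcal F,C(T\cap-))$$
has negligible kernel and cokernel, uniformly in $\mathcal F$. In particular the right side is $H_p(\Gamma_0;\mathcal F_T)$. Uniformity allows us to interchange the limit over $c$ with products. It also shows that the map is onto for large $c$. Both assertions follow for $\Gamma_0$.

They pass to $\Gamma$ by the Hochschild–Serre spectral sequence. For the first assertion, apply it to the $\Gamma$-map $(\prod\mathcal F_i)_T\to\prod(\mathcal F_i)_T$, and use that $\Gamma_0$ and $\Gamma$ are of type $FP_\infty$. ∎

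**Theorem 5.4.** *For every $p$, the functor $\mathrm{Tor}_p(-,C)$ commutes with direct products, and $\mathrm{Tor}_p(\mathbb Z,C)$ is finitely generated.*

*Proof.* Consider first the affine setting. Let $C_r\subseteq C$ consist of the functions whose support has rank at most $r$. It suffices to treat the quotients $C_r/C_{r-1}$ for $0\le r\le n$.

Regard $\mathbb Z^r$ as a subset of $\mathbb Z^n$, and let $\Gamma_r$ be its affine group. Let $T$ be the closed set of points of its Stone space which lie in no polyhedral set of rank $<r$. We claim that, naturally in $\mathcal F$,
$$H_p(\Gamma_r;\mathcal F_T)\cong\mathrm{Tor}_p(\mathcal F,C_r/C_{r-1}).\tag{5.1}$$
Both sides are homological functors which commute with direct sums. In degree $0$ there is a natural map, sending $f\in\mathcal F(U)$ to $f\otimes1_U$. So it suffices to check (5.1) for $\mathcal F=\mathbb Z\mathrm{Emb}(-,P)$.

An affine map on $\mathbb Z^r$ is determined by its restriction to any polyhedral set of rank $r$. Hence
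$$\mathcal F_T=\bigoplus_\iota C(T\cap\iota^{-1}P),$$
where $\iota$ runs through the affine bijections from $\mathbb Z^r$ onto the set of lattice points of an $r$-dimensional affine subspace in one of the copies of $\mathbb Z^n$. The group $\Gamma_r$ permutes the $\iota$ freely, with one orbit for each subspace. Distinct subspaces meet in smaller rank. So the higher homology vanishes, and $H_0=C_r(P)/C_{r-1}(P)$.

This proves (5.1). Now apply Lemma 5.3 in dimension $r$; the case $r=0$ is trivial.

In the linear setting the same argument, with $T=\bar X$, gives $H_p(\Gamma;\mathcal F_T)\cong\mathrm{Tor}_p(\mathcal F,C)$. ∎

# Chapter 4. The finiteness length

From now on $n\ge2$.

## 6. Homological finiteness

We use the Bieri–Eckmann criterion [Bi81]. If a group $K$ is of type $FP_k$, then $H_q(K;-)$ commutes with products for $q<k$. If moreover $k\ge1$, then $K$ is of type $FP_{k+1}$ exactly when $H_k(K;\prod_I\mathbb ZK)=0$ for every set $I$.

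### 6.1. Reduction to the stabilization map.

**Lemma 6.1.** *Let $G$ be of type $FP_k$ with $k\ge1$, and let $\Pi$ be a product of free $\mathbb ZG^l$-modules. Then $H_k(G^l;\Pi)$ is generated by the images of the groups $H_k(G;\Pi)$ of the $l$ factors.*

*Proof.* Write $G^l=K_1\times K_2$ with $K_1=G$. In the Hochschild–Serre spectral sequence the rows $0<q<k$ vanish. So the kernel of $H_k(G^l;\Pi)\to H_k(K_1;\Pi_{K_2})$ is the image of $H_k(K_2;\Pi)$. The projection $\Pi\to\Pi_{K_2}$ is a product of surjections onto free $K_1$-modules, so it splits over $K_1$. Hence $H_k(K_1;\Pi)$ maps onto $H_k(K_1;\Pi_{K_2})$. Use induction on $l$. ∎

For $m\ge2$, let $s:G\to G(X_m)$ be the *stabilization*, which extends permutations by the identity. By Proposition 2.2 it is isomorphic to the inclusion $G(U)\le G$, for any $U$ such that $U$ and $X\setminus U$ are big. In particular it does not depend on $m$ up to isomorphism.

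**Proposition 6.2.**

*(a) If $s(G)$ lies in a finitely generated subgroup, then $G$ is finitely generated.*

*(b) If $G$ is finitely generated and $s$ factors through a finitely presented group, then $G$ is finitely presented.*

*(c) Suppose that $G$ is of type $FP_k$ with $k\ge1$, and that for every $I$ the map*
$$s_*:H_k\big(G;\textstyle\prod_I\mathbb ZG\big)\to H_k\big(G(X_m);\prod_I\mathbb ZG(X_m)\big)$$
*vanishes. Then $G$ is of type $FP_{k+1}$.*

*Proof.* Let $W$ be the simplicial set of tuples of nonempty proper polyhedral subsets of $X$ which generate a Boolean algebra whose atoms are all big.

Given a finite subcomplex, choose a big atom of the algebra generated by all its vertices, and divide it into two big sets. Either of them is a cone point for the subcomplex. So $W$ is contractible.

By Proposition 2.2, $G$ has finitely many orbits of simplices in each dimension, and their stabilizers are direct powers of $G$. There is one orbit of vertices, with stabilizer $G(U)\times G(X\setminus U)$.

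Thus $G$ is generated by this stabilizer and finitely many further elements, which gives (a).

For (b), the edge stabilizers are finitely generated. So Brown's presentation [Br84] describes $G$ by finitely many relations together with the relations of $G(U)$ and of $G(X\setminus U)$. If these two inclusions factor through finitely presented groups, their relations follow from finitely many relations of $G$.

For (c), take the equivariant spectral sequence of $W$ with coefficients $\Pi=\prod_I\mathbb ZG$. The rows $0<q<k$ vanish. The row $q=0$ is $\prod_IC_*(W)$, which is exact in positive degrees. By Lemma 6.1, $H_k(G;\Pi)$ is therefore generated by the images of $H_k(G(U);\Pi)$ and $H_k(G(X\setminus U);\Pi)$.

A cycle of $G(U)$ involves, in each coordinate $i$, only finitely many cosets $gG(U)$. Let $I'$ be the set of the resulting pairs $(i,g)$. The cycle comes from a cycle with coefficients in $\prod_{I'}\mathbb ZG(U)$, by way of the $G$-map
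$$\textstyle\prod_{I'}\mathbb ZG\to\Pi,\qquad (y_{i,g})\mapsto\big(\sum_g g\,y_{i,g}\big)_i.$$
By hypothesis its image vanishes, and the same holds for $X\setminus U$. So $H_k(G;\Pi)=0$. ∎

### 6.2. Resolving $C$ by big subsets.

Fix $d\ge2$, and let $\mathbb S=\Delta^d/\partial\Delta^d$ be the simplicial sphere. Let $Z(P)$ be the simplicial set whose $j$-simplices are the maps $P\to\mathbb S_j$ with polyhedral fibers. Extension by the base point makes $Z$ a functor on $\mathcal I$.

The set $Z(P)$ is the directed union of the products $\mathbb S^\pi$ over the partitions $\pi$ of $P$. Hence $\tilde H_d(Z(P))=C(P)$, and its other reduced homology vanishes below degree $2d$.

Let $Z'(P)\subseteq Z(P)$ consist of the maps for which every fiber, except possibly that of the base point, is empty or big. Call a module $M$ *transient* if $M(P)\to M(P\sqcup X)$ is zero for all $P$.

**Lemma 6.3.** *The modules $H_j(Z,Z')$ are transient.*

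*Proof.* A homology class comes from a pair of finite ordered simplicial complexes under a simplicial map $f:(\Xi,\Xi')\to(Z(P),Z'(P))$. Embed $\Xi$ in a simplex $\Delta^l$.

Put $R=X\times\mathbb S_l$, which is isomorphic to $X$. The projection $R\to\mathbb S_l$ defines a simplicial map $\omega:\Delta^l\to Z'(R)$. The face operators of $\mathbb S$ are surjective. So on each nondegenerate simplex all fibers of $\omega$ are big, and
$$(f,\omega):\Xi\to Z(P)\times Z(R)=Z(P\sqcup R)$$
has its image in $Z'(P\sqcup R)$. Contracting $\Delta^l$ to a vertex gives a homotopy of pairs from $(f,\omega)$ to $(f,*)$. ∎

Let $Q_p(P)$ be the group of $(d+p)$-chains of $Z'(P)$, modulo the base point. The module $Q_0$ has the big subsets as its basis. By Lemma 6.3, the augmented complex $Q_*\to C$ has transient homology in degrees $<d$.

Each $Q_p$ is a finite direct sum of modules $\mathbb Z[\mathrm{Emb}(X_l,-)/G^l]$. Since $G^l$ acts freely on embeddings,
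$$\mathrm{Tor}_q\big(\mathcal F,\mathbb Z[\mathrm{Emb}(X_l,-)/G^l]\big)=H_q(G^l;\mathcal F(X_l)).\tag{6.1}$$

We use two kinds of presheaves: the constant presheaf $\mathbb Z$, and
$$\mathcal F^I(P)=\varinjlim_m\ \prod_I\mathbb Z\mathrm{Emb}(P,X_m).$$
For both, $\mathrm{Tor}_*(\mathcal F,M)=0$ whenever $M$ is transient. To see this, note that adding the identity of a new copy of $X$ extends each $f\in\prod_I\mathbb Z\mathrm{Emb}(P,X_m)$ naturally to an element
$$f^+\in\textstyle\prod_I\mathbb Z\mathrm{Emb}(P\sqcup X,X_{m+1}).$$
The natural transformation $P\to P\sqcup X$ then gives a prism homotopy on the two-sided bar complexes. It joins the map induced by $X_m\subseteq X_{m+1}$ to a map which applies $M(P)\to M(P\sqcup X)$ to the last tensor factor. The latter map is zero. For $\mathcal F=\mathbb Z$, take $f^+=f$.

Consequently, for these presheaves we have a spectral sequence
$$E^1_{pq}=\mathrm{Tor}_q(\mathcal F,Q_p)\ \Longrightarrow\ \mathrm{Tor}_{p+q}(\mathcal F,C)\qquad(p+q<d-1).\tag{6.2}$$

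Let $k\ge1$. Call a system of homomorphisms $\rho_U:H_k(G(U);\mathcal F(U))\to B$, defined for all big $U$, *compatible* if the following holds. For every embedding $U_0\to U$ of big sets, the two resulting maps $H_k(G(U_0);\mathcal F(U))\to B$ agree. One of these maps enlarges the group and applies $\rho_U$. The other restricts the coefficients and applies $\rho_{U_0}$.

**Lemma 6.4.** *Suppose that each $H_k(G^l;\mathcal F(X_l))$ is generated by the images of the factors. Then a compatible system vanishes on the image of $d^1:E^1_{1k}\to E^1_{0k}=H_k(G;\mathcal F(X))$.*

*Proof.* A basis element of $Q_1$ is a tuple $(U_0,\dots,U_d)$ of disjoint sets, each empty or big. Its $j$-th face is $U_{j-1}\sqcup U_j$, where $U_{-1}=U_{d+1}=\emptyset$.

Consider a class coming from the factor $G(U_i)$. It is killed by the faces with $j\ne i,i+1$, because that factor maps trivially. By compatibility, $\rho$ takes the same value on the two remaining faces, and these have opposite signs. ∎

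### 6.3. Finite generation.

**Proposition 6.5.** *The group $G$ is finitely generated.*

*Proof.* Apply (6.2) with $\mathcal F=\mathbb Z$ and $d=4$. We obtain an exact sequence
$$E^2_{20}\to E^2_{01}\to\mathrm{Tor}_1(\mathbb Z,C).$$
Its outer terms are finitely generated, by (6.1) and Theorem 5.4. The stabilizations $H_1(G(U))\to H_1(G(U\sqcup X))\cong H_1(G)$ form a compatible system. By Lemma 6.4, $s_*H_1(G)$ is a quotient of $E^2_{01}$. So it is finitely generated.

Since $s\circ s$ is again a stabilization, by Proposition 6.2(a) it remains to show that $s([G,G])$ lies in a finitely generated subgroup.

For $g\in G$, let $g_j\in G(X_5)$ act as $g$ on the $j$-th copy of $X$. For polyhedral $U$, let $A_U$ be the alternating group permuting the five copies of $U$. Consider the subgroup generated by $\Gamma^5$ and by $A_H$ for one half-space $H$. It is finitely generated. It contains every $A_U$, because $[A_U,A_{U'}]=A_{U\cap U'}$.

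Let $z$ be the 3-cycle $(123)$ on all of $X$, and let $z_U$ be its restriction to the copies of $U$. If $g$ equals $\gamma_t$ on the piece $U_t$, then
$$g_1zg_1^{-1}=\prod_t(\gamma_t)_1\,z_{U_t}\,(\gamma_t)_1^{-1}.$$
So our subgroup contains $[g_1,z]=g_1g_2^{-1}$, and likewise $g_1g_3^{-1}$. Hence it contains $[g,g']_1=[g_1g_2^{-1},g'_1{g'_3}^{-1}]$ for all $g,g'\in G$. ∎

### 6.4. The inductive step.

**Theorem 6.6.** *The group $G$ is of type $FP_\infty$.*

*Proof.* Assume that $G$ is of type $FP_k$ with $k\ge1$. Apply (6.2) with $\mathcal F=\mathcal F^I$ and $d=k+3$.

By Theorem 5.4, $\mathrm{Tor}_k(\mathcal F,C)=0$. By (6.1), the rows $0<q<k$ vanish, and the row $q=0$ is $\varinjlim_m\prod_IQ_*(X_m)$. This row is exact in degree $k+1$, because $H_{k+1}(Q_*)$ is transient. Hence $E^2_{0k}=0$. By Lemmas 6.1 and 6.4, every compatible system vanishes.

We now construct a compatible system which contains the stabilization. Put
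$$B_m=H_k\big(G(X_m);\textstyle\prod_I\mathbb ZG(X_m)\big),\qquad B=\varinjlim B_m.$$
For big $P$, the group $H_k(G(P);\prod_I\mathbb Z\mathrm{Iso}(P,X_m))$ is canonically isomorphic to $B_m$, since inner automorphisms act trivially on homology.

Let $U$ be big, and let $\Theta$ be a free right $G(U)$-set. An equivariant map $\phi:\Theta\to\mathrm{Iso}(U\sqcup X,X_m)$ induces a homomorphism
$$\phi_*:H_k\big(G(U);\textstyle\prod_I\mathbb Z\Theta\big)\to B_m.$$

*Claim: $\phi_*$ depends only on the restrictions $\phi(\theta)|_U$.*

A second map with the same restrictions has the form $\phi'(\theta)=\phi(\theta)g_\theta$. Here $g_\theta\in G$ acts on the summand $X$ and depends only on the orbit of $\theta$. Let $f_1,\dots,f_r$ generate $G$. For each orbit write
$$g_\theta-1=\sum_j y_{\theta,j}(f_j-1),\qquad y_{\theta,j}\in\mathbb ZG.$$
Then $\phi'-\phi=\sum_j\psi_j\cdot(f_j-1)$, where the maps $\psi_j(\theta)=\phi(\theta)y_{\theta,j}$ are $G(U)$-equivariant. Each $f_j$ centralizes $G(U)$ and acts trivially on the homology of $G(U\sqcup X)$. So every summand induces zero, which proves the claim.

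Now take $\Theta=\mathrm{Emb}(U,X_{m-1})$. The image of each embedding has big complement in $X_m$. So we can extend the embeddings, equivariantly, to isomorphisms $U\sqcup X\to X_m$. By the claim, the induced maps do not depend on the choices. They commute with increasing $m$ and define $\rho_U:H_k(G(U);\mathcal F(U))\to B$.

For $U_0\subseteq U$, identify $(U\setminus U_0)\sqcup X$ with $X$. An extension of an embedding of $U$ is then also an extension of its restriction to $U_0$. So the claim shows that the system is compatible, and hence $\rho_X=0$.

On the classes with coefficients in $\prod_I\mathbb Z\mathrm{Iso}(X,X_1)$, the map $\rho_X$ is the stabilization. So every class in $B_1$ dies in some $B_m$. It then dies in $B_2$, because the stabilizations are isomorphic. By Proposition 6.2(c), $G$ is of type $FP_{k+1}$. ∎

## 7. Finite presentability

We factor $s:G\to G(X_6)$ through a finitely presented group $\tilde G$. This group starts as a free product mapping to $G(X_6)$. We impose finitely many relations on it, all valid in $G(X_6)$, and keep the name $\tilde G$ for the successive quotients.

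### 7.1. Lifting permutations of the copies.

Write $G=F/R$ with $F$ free of finite rank, and let $F$ act on the first copy of $X$. Let $A$ be the alternating group on six letters. Call the orthants, the half-spaces and $X$ itself *basic* sets. They form finitely many $\Gamma$-orbits.

Start with the free product of $F$, of $\Gamma^6$, and of one copy $\ell_P(A)$ of $A$ for each orbit representative $P$. The group $\ell_P(A)$ acts by permuting the six copies of $P$. For $\gamma\in\Gamma$, write $\gamma_j$ for its copy in the $j$-th factor of $\Gamma^6$, and $\gamma$ for the diagonal element. Impose the following relations.

**(R1)** The stabilizer of $P$ in the diagonal $\Gamma$ centralizes $\ell_P(A)$.

This allows us to define $\ell_{\gamma P}=\gamma\ell_P\gamma^{-1}$ for all basic sets.

For $J\subseteq\{1,\dots,6\}$, let $\tilde G_J$ be the finitely generated subgroup generated by

* the $\gamma_j$ with $j\in J$,
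* the $\ell_P(\alpha)$ with $P$ a representative and $\alpha$ supported in $J$, and
* the group $F$, if $1\in J$.

**(R2)** $\tilde G_J$ and $\tilde G_{J'}$ commute whenever $J\cap J'=\emptyset$.

It follows that $\ell_P(\alpha)\in\tilde G_J$ for *every* basic set $P$, if $\alpha$ is supported in $J$.

Write $P\perp P'$ if $\ell_P(A)$ and $\ell_{P'}(A)$ commute. Write $P\preceq P'$ if
$$\ell_{P'}(\beta)\,\ell_P(\alpha)\,\ell_{P'}(\beta)^{-1}=\ell_P(\beta\alpha\beta^{-1})\quad\text{for all }\alpha,\beta\in A.$$

**(R3)** Let $P=\bigsqcup P_i$ be a splitting of an orthant, the partition of $X$ by a wall, or the standard partition of $X$ into $2^n$ orthants. Then $P_i\perp P_j$ for $i\neq j$, and $\ell_P=\prod\ell_{P_i}$. In particular $P_i\preceq P$.

**(R4)** $O\preceq H$ whenever $O$ is an $n$-dimensional orthant and $H$ is the half-space $\{x_1\ge0\}$ in its coordinates. In the affine setting, also $\{v>a+1\}\preceq\{v>a\}$.

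These are finitely many relations, since the stabilizers in (R1) are finitely generated and (R3), (R4) consist of finitely many $\Gamma$-orbits.

**Lemma 7.1.** *If $P\preceq P'$ and $P'\perp P''$, then $P\perp P''$.*

*Proof.* Let $\alpha$ and $\alpha''$ be 3-cycles. Write $\alpha=\beta\alpha'\beta^{-1}$ with $\beta\in A$, where $\alpha'$ is the 3-cycle on letters not moved by $\alpha''$. Then $\ell_{P''}(\alpha'')$ commutes with $\ell_P(\alpha')$ by (R2), and with $\ell_{P'}(\beta)$ by hypothesis. So it commutes with $\ell_P(\alpha)$. The 3-cycles generate $A$. ∎

**Lemma 7.2.** *If an orthant $O$ lies in a half-space $H$, then $O\perp X\setminus H$.*

*Proof.* By (R3) and Lemma 7.1, it suffices to find a chain $O\preceq\dots\preceq H$.

Let $v$ be the linear form of $H$. It is nonnegative on the basis of $O$. Extend this to a basis of $\mathbb Z^n$ on which $v\ge0$. Reversing (S2), we may assume that $O$ is $n$-dimensional.

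If $v(e_i)\ge v(e_j)>0$ with $i\ne j$, replace $e_i$ by $e_i-e_j$. This reverses a splitting (S1) and keeps the orthant inside $H$. Since $v$ is primitive, Euclid's algorithm ends with the values $1,0,\dots,0$ in some order. The relations (R4) complete the chain. ∎

**Proposition 7.3.** *There is a $\Gamma$-equivariant homomorphism $\lambda:C(X,A)\to\tilde G$ which lifts the action of $C(X,A)$ on $X_6$. Write $\lambda(\alpha,U)$ for the image of the function equal to $\alpha$ on $U$ and trivial elsewhere. Then $\lambda(\alpha,U)\in\tilde G_J$ whenever $\alpha$ is supported in $J$.*

*Proof.* Enumerate the walls. By Lemma 2.1 there are partitions $\pi_0,\pi_1,\dots$ of $X$ into orthants with the following properties: $\pi_0$ is the standard partition, $\pi_i$ arises from $\pi_{i-1}$ by splittings, and the $i$-th wall cuts no member of $\pi_i$.

By (R3) and Lemma 7.1, distinct members of $\pi_i$ satisfy $\perp$. So the maps $\ell_O$ for $O\in\pi_i$ define compatible homomorphisms on the groups $A^{\pi_i}$, whose union is $C(X,A)$. This defines $\lambda$ and proves the last assertion.

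Let $H$ be a half-space with complement $H'$, and put $\lambda_H=\lambda(\cdot,H)$. We have
$$\ell_X=\ell_H\ell_{H'}=\lambda_H\lambda_{H'}.$$
By Lemma 7.2, $\lambda_H$ commutes with $\ell_{H'}$, and $\lambda_{H'}$ commutes with $\ell_H$. Therefore
$$\lambda_H([\alpha,\beta])=[\ell_X(\alpha),\lambda_H(\beta)]=[\ell_H(\alpha),\lambda_H(\beta)]=[\ell_H(\alpha),\ell_X(\beta)]=\ell_H([\alpha,\beta]).$$
Since $A$ is perfect, $\lambda_H=\ell_H$. The functions attached to half-spaces generate $C(X,A)$, as in the proof of Proposition 6.5. So $\lambda$ is equivariant. ∎

### 7.2. Moving one piece at a time.

For distinct $i,j,k$ put
$$z_{ijk}(\gamma,U)=\gamma_i\,\lambda((ijk),U)\,\gamma_i^{-1},\qquad z_{ijk}=z_{ijk}(1,X).$$
Equivariance and (R2) give
$$z_{ijk}(\gamma,U)=(\gamma_j\gamma_k)^{-1}\,\lambda((ijk),\gamma U)\,(\gamma_j\gamma_k).\tag{7.1}$$

**Lemma 7.4.** *Conjugation by $z_{154}(\delta,U')$ sends $z_{423}(\gamma,U)$ to $z_{123}(\delta\gamma,U)$ if $\gamma U\subseteq U'$. It fixes $z_{423}(\gamma,U)$ if $\gamma U\cap U'=\emptyset$.*

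*Proof.* By (7.1) and (R2), these three elements are the conjugates by $\delta_1(\gamma_2\gamma_3)^{-1}$ of
$$\lambda((154),U'),\qquad\lambda((423),\gamma U),\qquad\lambda((123),\gamma U).$$
The corresponding statements hold in $C(X,A)$. ∎

For each free generator of $F$ or inverse of one, say $f$, fix a partition $(U_t)$ of $X$ and elements $\delta_t\in\Gamma$ such that $f$ acts as $\delta_t$ on $U_t$. Impose three more families of relations.

**(R5)** The elements $z_{154}(\delta_t,U_t)$ commute, and their product is $fz_{154}f^{-1}$.

**(R6)** If $\gamma$ fixes an orthant $O$ pointwise, then $\gamma_1$ commutes with $\lambda((123),O)$.

**(R7)** $F$ commutes with $z_{123}Fz_{123}^{-1}$.

For (R6) it suffices to take one orthant from each orbit and finitely many generators of its pointwise stabilizer. So we have again added finitely many relations. Decomposing into orthants, we see that (R6) holds for every polyhedral set in place of $O$.

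Suppose that $\gamma U\subseteq U_t$. By Lemma 7.4,
$$z_{123}(\gamma,U)=z_{154}\,z_{423}(\gamma,U)\,z_{154}^{-1}.$$
Conjugate this equation by $f$, which commutes with $z_{423}(\gamma,U)$ by (R2). Use (R5), with the factor of index $t$ on the left, and apply Lemma 7.4 again. We obtain
$$f\,z_{123}(\gamma,U)\,f^{-1}=z_{123}(\delta_t\gamma,U).\tag{7.2}$$

### 7.3. The conclusion.

Let $w\in R$. Choose a polyhedral partition of $X$ so fine that, for each member $U$, equation (7.2) applies successively to all letters of $w$, starting from $z_{123}(1,U)$. This gives
$$w\,z_{123}(1,U)\,w^{-1}=z_{123}(\gamma,U),$$
where $\gamma$ agrees with $w$ on $U$ and hence fixes $U$ pointwise. By (R6) the right side is $z_{123}(1,U)$.

Multiplying over the partition, we find that $w$ commutes with $z_{123}$. By (R7), $w=z_{123}wz_{123}^{-1}$ then commutes with $F$. So the map $R\to\tilde G$ factors through $R/[R,F]$.

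That group is an extension of a subgroup of $F/[F,F]$ by $H_2(G)$. It is finitely generated by Theorem 6.6. So finitely many further relations kill the image of $R$. Now $F\to\tilde G$ factors through $G$, and $s$ factors through the finitely presented group $\tilde G$.

By Proposition 6.2(b), $G$ is finitely presented. Together with Theorem 6.6, this shows that $G$ is of type $F_\infty$ in both settings. Theorem A follows by Section 2.3, and Theorem B by Proposition 3.2. ∎
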